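\documentclass{amsart}
\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rz}{{\mathbb R}}
\newcommand{\dz}{{\mathbb D}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\meas}{\mathrm{meas}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Optimal $\scrR$-bounds for non-local boundary value problems]{Optimal $\scrR$-bounds for\\ non-local boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

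\begin{abstract}
We determine when the parameter-dependent operators of regularity $\nu$ in Boutet de Monvel's calculus are $\scrR$-bounded in $L_p$. This was known for $\nu\ge1/2$. We show that it holds if and only if $\nu>|\frac12-\frac1p|$ or $(p,\nu)=(2,0)$, and we find the exact growth of the $\scrR$-bounds in all other cases. For every $\nu>0$ we characterize the weights for which the Green operators are $\scrR$-bounded, allowing measurable coefficients and values in any Banach space. As an application we obtain maximal regularity for non-local problems in weighted spaces on wave-guides.
\end{abstract}

\maketitle

\section{Introduction}

Maximal regularity is a basic tool for solving nonlinear parabolic problems by linearization. A closed operator $A$ in a Banach space $E$ has maximal $L_q$-regularity on $(0,T)$ if, for each $f\in L_q((0,T),E)$, the problem
$$u'+Au=f,\qquad u(0)=0,$$
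has a unique solution with $u'$ and $Au$ in $L_q((0,T),E)$. By a theorem of Weis \cite{W}, in the usual function spaces this amounts to the $\scrR$-boundedness of $\lambda(\lambda+A)^{-1}$ in a half-plane. For differential boundary value problems the $\scrR$-bounds are well understood, see Denk, Hieber, Pr\"uss \cite{DHP}.

Resolvents of non-local boundary value problems, such as the reduced Stokes problem, belong to Grubb's parameter-dependent version of Boutet de Monvel's calculus \cite{BdM,G,G95,GK}. They are sums of a truncated pseudodifferential operator and a (singular) Green operator. Besides an order $d$ and a type, such families have a \emph{regularity} $\nu$, which is infinite for differential problems and in general finite otherwise. Denk and Seiler \cite[Theorem 4.4]{DS} proved that the families $P(\tau,\mu)\in B^{d,0,\nu}(\rz^n_+;\rz\times\Sigma)$ of order $d\le0$ and type $0$, together with their normalized derivatives, are $\scrR$-bounded in $L_p(\rz^n_+)$ if $\nu\ge1/2$. Their symbols are required to be classical in the space variable.

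In this paper we find the exact form of this theorem. We assume only uniform estimates in the space variable; the classes are defined in Section \ref{sec:calc}. Throughout, $n\ge2$, $1<p<\infty$, and
$$s_p=\Big|\frac12-\frac1p\Big|,\qquad
\omega(\Lambda)=\begin{cases}1&\text{if }\nu>s_p\text{ or }\nu=s_p=0,\\
(\log\Lambda)^{1/2+s_p}&\text{if }\nu=s_p>0,\\
\Lambda^{s_p-\nu}&\text{if }\nu<s_p.\end{cases}$$

\begin{theorem}\label{thm:A}
Let $d\le0$, $\nu\in\rz$, and $P\in B^{d,0,\nu}(\rz^n_+;\rz\times\Sigma)$. For all $j$, $\gamma$ and all $\Lambda\ge2$, the set
$$\big\{\spk{\tau}^j\spk{\tau,\mu}^{|\gamma|-d}D_\tau^jD_\mu^\gamma P(\tau,\mu)\mid \tau\in\rz,\ \mu\in\Sigma,\ \spk{\mu}\le\Lambda\big\}$$
has $\scrR$-bound at most $C_{j\gamma}\,\omega(\Lambda)$ in $\scrL(L_p(\rz^n_+))$. The class contains a Green operator $G$ with constant coefficients such that
$\spk{\mu}^{-d}\|G(0,\mu)\|\ge c\,\omega(|\mu|)$, $c>0$, for $|\mu|=2,4,8,\ldots$
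\end{theorem}

Thus the conclusion of \cite[Theorem 4.4]{DS} holds exactly when $\nu>s_p$ or $(p,\nu)=(2,0)$. Theorem \ref{thm:A} rests on a pointwise estimate. For $x,y\in\rz^n_+$ put
$$r=|x'-y'|+x_n+y_n,\qquad t_-=\min(x_n,y_n),\qquad t_+=\max(x_n,y_n).$$
We show that, for $\nu>0$, the integral kernels of a Green operator of order $0$ are bounded, uniformly in the parameters, by a multiple of
\begin{equation}\label{eq:Omega}
\Omega_{\nu,N}(x,y)=\frac{1}{r^n(1+r)^N}\Big(\frac r{t_+}\Big)^{[1-\nu]_+}\Big(\frac{t_+}{t_-}\Big)^{[\frac12-\nu]_+}
\end{equation}
for every $N$, where $[s]_+=\max(s,0)$. Passing to this majorant loses nothing in any weighted $L_p$-space.

\begin{theorem}\label{thm:B}
Let $0<\nu\le\infty$ and let $w$ be an arbitrary weight on $\rz^n_+$. The following are equivalent.
\begin{itemize}
\item[(i)] Each Green operator of order $0$, type $0$ and regularity $\nu$ with constant coefficients is bounded in $L_p(w)$, uniformly in the parameters.
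\item[(ii)] Each such operator with bounded measurable coefficients is $\scrR$-bounded in $L_p(w;X)$, for every Banach space $X$.
\item[(iii)] For some $N$, the operator with kernel $\Omega_{\nu,N}$ is bounded in $L_p(w)$.
\end{itemize}
For $w=x_n^\delta$ they hold if and only if $|\frac{1+\delta}p-\frac12|<\min(\nu,\frac12)$. They hold for all Muckenhoupt weights $w\in A_p$ if and only if $\nu\ge1$.
\end{theorem}

Theorem \ref{thm:weights} adds an equivalent condition on dyadic boxes. For $\nu\le0$ no weight satisfies (ii), and no weight satisfies (i) unless $(p,\nu)=(2,0)$. We do not determine the weights satisfying (i) in this one exceptional case. Our sharpness statements concern the operator classes and not any particular boundary value problem. An application to maximal regularity is given in Section \ref{sec:appl}.

Norm estimates for the individual operators in unweighted $L_p$ are due to Grubb and Kokholm \cite[Theorem 4.1]{GK}. The number $s_p$ already enters their interpolation of weighted $L_2$-spaces, on which the proof in \cite{DS} is based, and we claim no novelty for power-type bounds on these norms. Majorizing kernels by positive operators is the classical method for differential problems, cf.\ \cite{DHP}. It was noted in \cite{DS} that the direct estimate of the symbol kernel fails for $\nu<1$. We avoid this obstruction by using only estimates that involve at least one tangential derivative or one power of a normal variable.

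Green operators with H\"older coefficients were studied by Abels \cite{A}, and the decomposition into strongly and weakly parameter-dependent parts by Seiler \cite{S}. For $\scrR$-bounds of Poisson operators, also in weighted spaces, see Hummel \cite{H} and Denk, Lindemulder, Seiler \cite{DLS}. For $\nu\ge1$ our weight condition is a local form of that of B\'ekoll\'e and Bonami \cite{BB}. The use of Carleson boxes and their upper halves follows Pott, Reguera \cite{PR}; see Auscher, Hou, Lorist, Ros\'en \cite{AHLR} for related domination results on the half-space.

\section{Some facts on $\scrR$-boundedness}

We refer to \cite{DHP,KW} for details. A set $\scrT\subset\scrL(E)$ is $\scrR$-bounded if
$$\mathbb E\Big\|\sum_k\eps_kT_kf_k\Big\|^p\le C^p\,\mathbb E\Big\|\sum_k\eps_kf_k\Big\|^p$$
for all finite families $T_k\in\scrT$, $f_k\in E$, where the $\eps_k$ are independent random signs. The least $C$ is the $\scrR$-bound. It is subadditive. By Kahane's contraction principle, multiplying the members of $\scrT$ by scalars of modulus at most $c$ increases it by a factor of at most $2c$. In a Hilbert space it is comparable to the supremum of the norms. In a scalar $L_p$-space it is comparable to the best constant in
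\begin{equation}\label{eq:square}
\Big\|\Big(\sum_k|T_kf_k|^2\Big)^{1/2}\Big\|_{L_p}\le C\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{L_p},
\end{equation}
and \eqref{eq:square} passes to the transposed operators in $L_{p'}$.

A \emph{weight} is a measurable function $w:\rz^n_+\to(0,\infty)$. We write $L_p(w)=L_p(\rz^n_+,w\,dx)$ and $w'=w^{1-p'}$, so that $L_{p'}(w')$ is the dual space. For sets $E,F$ of positive measure let $w(E)=\int_Ew$ and
$$[E,F]=w(E)^{1/p}w'(F)^{1/p'}.$$
This is the norm in $L_p(w)$ of the operator with kernel $1_{E\times F}$. H\"older's inequality gives $[E,E]\ge|E|$. We write $w\in A_p$ if the even extension of $w$ is a Muckenhoupt weight on $\rz^n$; then $[E,E]\le C|E|$ for all cubes $E\subset\rz^n_+$.

Boundedness of an integral operator in $L_p(w)$ is tested on bounded functions from $L_p(w)$ and $L_{p'}(w')$ with compact support in the open half-space. For a nonnegative kernel, the estimate extends to all nonnegative functions by monotone convergence.

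\begin{lemma}[cf.\ \cite{DHP}]\label{lem:dom}
Let the operator $T_0$ with kernel $K_0\ge0$ be bounded in $L_p(w)$, and let $X$ be a Banach space. The operators with scalar kernels $K$ satisfying $|K|\le K_0$ form an $\scrR$-bounded subset of $\scrL(L_p(w;X))$, with $\scrR$-bound at most $2\|T_0\|$.
\end{lemma}
\begin{proof}
Let $F(y)=(\mathbb E\|\sum_k\eps_kf_k(y)\|_X^p)^{1/p}$. By Minkowski's inequality and the contraction principle, $(\mathbb E\|\sum_k\eps_kT_kf_k(x)\|_X^p)^{1/p}\le2\,T_0F(x)$. Now take norms in $L_p(w)$.
\end{proof}

We also need three known results.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(a)] If $w\in A_p(\rz^n)$, the operators associated with a bounded subset of the symbol class $S^0_{1,0}(\rz^n\times\rz^n)$ are $\scrR$-bounded in $L_p(\rz^n,w\,dx)$.
\item[(b)] Let $E$ be a scalar $L_p$-space and let $\scrT\subset\scrL(E)$ be $\scrR$-bounded. The Fourier multipliers with $C^1$-symbols $h$ such that $h(\tau),\tau h'(\tau)\in\scrT$ for all $\tau\ne0$ are $\scrR$-bounded in $L_p(\rz,E)$.
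\item[(c)] Let $A$ be closed and densely defined in a scalar $L_p$-space. If, for some $\lambda_0>0$, the operators $\lambda(\lambda+A)^{-1}$, $\mathrm{Re}\,\lambda\ge\lambda_0$, exist and are $\scrR$-bounded, then $A$ has maximal $L_q$-regularity on finite intervals for $1<q<\infty$.
\end{itemize}
\end{theorem}

The operators in (a) are Calder\'on--Zygmund operators with uniform constants. Hence they satisfy uniform $A_2$-weighted estimates \cite[Chapters V, VI]{St}, and Rubio de Francia's extrapolation theorem \cite{CMP} gives \eqref{eq:square}. Part (b) is due to Girardi, Weis \cite{GW}, and (c) to Weis \cite{W}.

\section{Operators with parameters and their kernels}\label{sec:calc}

Let $\Sigma\subset\mathbb C$ be a closed sector with vertex $0$ and nonempty interior. The parameters are $(\tau,\mu)\in\rz\times\Sigma$. We write $\spk{\cdot}=(1+|\cdot|^2)^{1/2}$ and\footnote{In the arXiv version of \cite{DS} the numerator of $\varrho$ is printed as $\spk{\mu}$. This is evidently a misprint: the estimates quoted there from \cite{GK} concern Grubb's classes, which are the ones defined here.}
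$$\zeta=(\xi',\tau),\qquad\sigma=\spk{\zeta},\qquad\kappa=\spk{\zeta,\mu},\qquad\varrho=\sigma/\kappa .$$
Note that $\spk{\mu}^{-1}\le\varrho\le1$.

\subsection{The operator classes}

For $d,\nu\in\rz$ let $R^{d,\nu}_\const$ be the Fr\'echet space of smooth symbol kernels $g(\xi',\tau,\mu;x_n,y_n)$ satisfying, for all indices,
\begin{equation}\label{eq:class}
\big\|x_n^\ell D_{x_n}^{\ell'}y_n^mD_{y_n}^{m'}D_{\xi'}^\alpha D_\tau^jD_\mu^\gamma g\big\|_{L_2(\rz_+\times\rz_+)}\le C(\varrho^{\nu-J}+1)\kappa^{d-J'},
\end{equation}
where
$$J=[\ell-\ell']_++[m-m']_++|\alpha|+j,\qquad J'=\ell-\ell'+m-m'+|\alpha|+j+|\gamma|.$$
These spaces decrease as $\nu$ increases. Their intersection $R^{d,\infty}_\const$ consists of the strongly parameter-dependent symbol kernels.

Now let $g$ depend also on $x'\in\rz^{n-1}$. We write $g\in R^{d,\nu}_\meas$ if $g$ is measurable in $x'$ and \eqref{eq:class} holds uniformly in $x'$. We write $g\in R^{d,\nu}$ if $g$ is smooth and all its $x'$-derivatives belong to $R^{d,\nu}_\meas$. The Green operators
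$$[G(\tau,\mu)f](x)=(2\pi)^{1-n}\iint e^{i(x'-y')\xi'}g(x',\xi',\tau,\mu;x_n,y_n)f(y)\,dy\,d\xi'$$
form the corresponding classes $G^{d,0,\nu}_\const\subset G^{d,0,\nu}\subset G^{d,0,\nu}_\meas$.

For the pseudodifferential part we admit all symbols $h(x,\xi,\tau,\mu)$ with
\begin{equation}\label{eq:psido}
|D_x^{\alpha'}D_\xi^\alpha D_\tau^jD_\mu^\gamma h|\le C\spk{\xi,\tau}^{-|\alpha|-j}\spk{\xi,\tau,\mu}^{d-|\gamma|}.
\end{equation}
No transmission condition is imposed. Let $\op(h)_+f$ be the restriction to $\rz^n_+$ of $\op(h)$ applied to the extension of $f$ by zero. The sums $\op(h)_++G$ with $G\in G^{d,0,\nu}$ form the class $B^{d,0,\nu}=B^{d,0,\nu}(\rz^n_+;\rz\times\Sigma)$. It contains the class with the same name in \cite{DS}, and the Green operators with constant coefficients are the same in both. For a family $P$ of order $d\le0$ we set
$$\scrT_{j\gamma}(P)=\big\{\spk{\tau}^j\spk{\tau,\mu}^{|\gamma|-d}D_\tau^jD_\mu^\gamma P(\tau,\mu)\mid(\tau,\mu)\in\rz\times\Sigma\big\}.$$

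\begin{definition}
A function $g(x',\xi';x_n,y_n)$, measurable in $x'$ and smooth in the other variables, is a \emph{$\nu$-kernel at $(\tau,\mu)$} if it satisfies \eqref{eq:class} with $d=j=|\gamma|=0$ for this value of the parameters, uniformly in $x'$.
\end{definition}

We have $\spk{\tau}\le\varrho\kappa$, $\spk{\tau,\mu}\le\kappa$ and $\varrho^j(\varrho^{\nu-J}+1)\le\varrho^{\nu-(J-j)}+1$. Hence, if $G\in G^{d,0,\nu}_\meas$ and $d\le0$, \emph{the members of $\scrT_{j\gamma}(G)$ are given by $\nu$-kernels with uniform constants}. In the estimates for $\nu$-kernels below, each constant depends on finitely many of the constants in \eqref{eq:class}, but not on $(\tau,\mu)$.

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:point}
Let $0<\nu\le1$, let $g$ be a $\nu$-kernel at $(\tau,\mu)$, and put $b=1/\kappa$. Then $|g|\le C(x_n+b)^{-1/2}(y_n+b)^{-1/2}$. Whenever $|\alpha|+N\ge1$,
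\begin{equation}\label{eq:point}
t_+^N|D^\alpha_{\xi'}g|\le C\,\frac{b^\nu}{(x_n+b)^{1/2}(y_n+b)^{1/2}}\,\spk{\xi'}^{\nu-|\alpha|-N}.
\end{equation}
\end{lemma}
\begin{proof}
For a Hilbert space valued function $u$ on $\rz_+$, Sobolev's inequality on the interval $[s,2s+b]$ gives
$$|u(s)|\le(s+b)^{-1/2}\big(\|u\|_{L_2}+\|(\,\cdot+b)u'\|_{L_2}\big).$$
We apply this in both normal variables to $x_n^ND^\alpha_{\xi'}g$. The norms that appear are those of the functions
$$b^{k+k'}x_n^\ell D_{x_n}^{\ell'}y_n^mD_{y_n}^{m'}D_{\xi'}^\alpha g,\qquad k,k'\in\{0,1\},\quad k+\ell-\ell'=N,\quad k'+m-m'=0.$$
Here $J\le|\alpha|+N$, so each norm is at most $C(\varrho^{\nu-|\alpha|-N}+1)\kappa^{-|\alpha|-N}$. The same holds for $y_n^ND^\alpha_{\xi'}g$. For $|\alpha|=N=0$ this bound is at most $2C$. For $|\alpha|+N\ge1\ge\nu$ it is at most $2Cb^\nu\sigma^{\nu-|\alpha|-N}$, and $\sigma\ge\spk{\xi'}$.
\end{proof}

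\begin{lemma}\label{lem:fourier}
Let $0<\nu\le1$ and $t>0$. Suppose that $f\in C^\infty(\rz^{n-1})$ satisfies $t^N|D^\alpha f(\xi')|\le C_{\alpha N}\spk{\xi'}^{\nu-|\alpha|-N}$ whenever $|\alpha|+N\ge1$. Then its inverse Fourier transform satisfies, for every $N$,
$$|\check f(z)|\le C_N(t+|z|)^{1-n-\nu}(1+t+|z|)^{-N},$$
with $C_N$ independent of $t$.
\end{lemma}
\begin{proof}
Fix $z$ and put $s=t+|z|$. Integration by parts gives, for $N\ge n+1$,
$$s^N|\check f(z)|\le C\sum_{|\alpha|+k=N}t^k\|D^\alpha f\|_{L_1}\le C.$$
It therefore suffices to prove $s|\check f(z)|\le Cs^{2-n-\nu}$. This follows if $|\check f_1(z)|\le Cs^{2-n-\nu}$ for each of the functions $f_1=tf$, $D_1f,\ldots,D_{n-1}f$. These satisfy $t^k|D^\alpha f_1|\le C|\xi'|^{\nu-1-|\alpha|-k}$ for \emph{all} $\alpha$ and $k$.

Let $\theta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The part $\theta(s|\xi'|)f_1$ contributes at most
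$$C\int_{|\xi'|\le2/s}|\xi'|^{\nu-1}d\xi'=Cs^{2-n-\nu}.$$
The integral converges because $\nu>0$ and $n\ge2$. The remainder $f_2$ satisfies the same estimates as $f_1$ and vanishes for $|\xi'|\le1/s$. Hence
$$s^n|\check f_2(z)|\le C\sum_{|\alpha|+k=n}t^k\|D^\alpha f_2\|_{L_1}\le C\int_{|\xi'|\ge1/s}|\xi'|^{\nu-1-n}d\xi'=Cs^{2-\nu}.\qedhere$$
\end{proof}

At fixed $(\tau,\mu)$ every $\nu$-kernel is a $1$-kernel, with constants that may depend on $\mu$. By \eqref{eq:point} and Fubini's theorem, the associated operator has the locally bounded integral kernel
$$K(x,y)=(2\pi)^{1-n}\int e^{i(x'-y')\xi'}g(x',\xi';x_n,y_n)\,d\xi'.$$
From now on let $\beta=[\frac12-\nu]_+$.

\begin{theorem}\label{thm:kernel}
Let $0<\nu\le\infty$ and let $g$ be a $\nu$-kernel at $(\tau,\mu)$. Then $|K|\le C_N\Omega_{\nu,N}$ for every $N$. If moreover $\nu\le1$, $g=0$ for $\sigma\ge2\spk{\mu}$, and $1\le a\spk{\mu}\le2$, then
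\begin{equation}\label{eq:refined}
|K(x,y)|\le C\,a^\nu(x_n+a)^{-1/2}(y_n+a)^{-1/2}(a+r)^{1-n-\nu}(1+r)^{-1}.
\end{equation}
\end{theorem}
\begin{proof}
We may assume $\nu\le1$. For every $b>0$,
$$b^\nu(t_-+b)^{-1/2}(t_++b)^{-1/2}\le H:=t_+^{\nu-1}(t_+/t_-)^\beta .$$
Indeed, for $\nu\le1/2$ we use $b^\nu(t_-+b)^{-1/2}\le t_-^{\nu-1/2}$. For $\nu\ge1/2$ we use $b\le t_-+b$ and $b^{\nu-1/2}(t_++b)^{-1/2}\le t_+^{\nu-1}$. By \eqref{eq:point}, Lemma \ref{lem:fourier} applies to $g/H$ with $t=t_+$, for fixed $x',x_n,y_n$. Since $t_++|x'-y'|$ is comparable to $r$, we get $|K|\le C_NHr^{1-n-\nu}(1+r)^{-N}=C_N\Omega_{\nu,N}$.

Under the additional assumptions $b$ is comparable to $a$ on the support of $g$. So $H$ can be replaced by $a^\nu(x_n+a)^{-1/2}(y_n+a)^{-1/2}$, which gives \eqref{eq:refined} for $r\ge a$. For $r\le a$ we integrate the first estimate of Lemma \ref{lem:point} over $|\xi'|\le4/a$.
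\end{proof}

\subsection{Model operators}

Let $\dz=\{1,\frac12,\frac14,\ldots\}$. We fix three functions.
\begin{itemize}
\item $\phi\in C_c^\infty(\rz^n)$ is supported in $|\zeta|\le1$, and the inverse Fourier transform $\Phi$ of $\phi(\cdot,0)$ satisfies $\Phi\ge0$ everywhere and $\Phi(z)\ge1$ for $|z|\le3\sqrt n$. For $\phi(\cdot,0)$ take a large multiple of the convolution square of an even nonnegative bump with small support.
\item $0\le\psi\in C_c^\infty(\rz)$ equals $1$ on $[0,1]$. We put $\psi_c(t)=c^{-1/2}\psi(t/c)$.
\item $\chi\in C_c^\infty((\frac34,\frac43))$ satisfies $\chi(1)=1$.
\end{itemize}
For $a,L\in\dz$ and $a\le b,c\le L$ define
$$g_{a,L}^{b,c}=(a/L)^\nu\chi(a|\mu|)\,\phi(L\zeta)\,\psi_b(x_n)\psi_c(y_n).$$
If $\nu=\infty$ we allow only $L=a$. We shall always evaluate the associated operator at $\tau=0$, $|\mu|=1/a$. There its integral kernel is nonnegative, and it is at least
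\begin{equation}\label{eq:lower}
(a/L)^\nu L^{1-n}(bc)^{-1/2}\qquad\text{for }|x'-y'|\le3\sqrt n\,L,\quad x_n\le b,\quad y_n\le c.
\end{equation}

\begin{lemma}\label{lem:model}
The $g_{a,L}^{b,c}$ form a bounded subset of $R^{0,\nu}_\const$. If $0<\nu<1$, so do the sums $\sum_{L\in\dz,\,L\ge a}g_{a,L}^{b(L),c(L)}$, for any choice of $b(L),c(L)\in[a,L]$.
\end{lemma}
\begin{proof}
On the support, $\kappa$ is comparable to $1/a$ and $\sigma\le2/L$. Hence $c_0\varrho\le a/L\le1$ with a constant $c_0>0$. We have $\|t^\ell D^{\ell'}\psi_b\|_{L_2}=Cb^{\ell-\ell'}\le C(L/a)^{[\ell-\ell']_+}a^{\ell-\ell'}$. Each $\zeta$-derivative gives a factor $L$, and each $\mu$-derivative a factor $a$. So the left-hand side of \eqref{eq:class} is at most $C(a/L)^{\nu-J}\kappa^{-J'}$. This proves the first claim. If $0<\nu<1$, then $\nu-J\neq0$, and the geometric sum over $c_0\varrho\le a/L\le1$ is at most $C(\varrho^{\nu-J}+1)\kappa^{-J'}$.
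\end{proof}

Symbol kernels with different $a$ have disjoint supports in $\mu$, so they can be summed over $a$ within $R^{0,\nu}_\const$. Multiplying them by $a^{-d}$ gives the corresponding elements of order $d$. In all arguments with model operators we may therefore take $d=0$.

\section{$\scrR$-boundedness of the operator families}

We first treat Green operators in weighted spaces, then the growth of their $\scrR$-bounds, and finally the full class.

\subsection{The admissible weights}

For $a\in\dz$ let $\scrD_a$ be the set of dyadic cubes in $\rz^{n-1}$ of side $a$. For $Q\in\scrD_a$ and $k\ge0$ put
$$\wh Q=Q\times(0,a),\qquad Q^k=Q\times[2^{-k-1}a,2^{-k}a).$$
Then $Q^k$ is the disjoint union of the sets $I^0$ with $I\in\scrD_{2^{-k}a}$, $I\subset Q$. The letters $U,V$ denote the unit lattice cubes in $\rz^n_+$, and $r_{UV}=1+\inf_{U\times V}r$. For $I,Q\in\scrD_a$ let
$$s_N(I,Q)=\begin{cases}a^{\nu-1}(a+\dist(I,Q))^{1-n-\nu}(1+\dist(I,Q))^{-N}&\text{if }0<\nu<1,\\
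a^{-n}&\text{if }\nu\ge1,\ \dist(I,Q)=0,\\
0&\text{if }\nu\ge1,\ \dist(I,Q)>0.\end{cases}$$

\begin{definition}
Let $0<\nu\le\infty$. A weight $w$ belongs to $W_{p,\nu}$ if there are $C,N,\eps>0$ with the following properties.
\begin{itemize}
\item[(W1)] For each $a\in\dz$, the matrix $\big(s_N(I,Q)[\wh I,\wh Q]\big)_{I,Q\in\scrD_a}$ has norm at most $C$ in $\ell_p$.
\item[(W2)] $[U,V]\le Cr_{UV}^N$ for all $U,V$.
\item[(W3)] For all $a\in\dz$, $Q\in\scrD_a$ and $k\ge0$,
$$w(Q^k)\le C2^{-kp(\beta+\eps)}w(Q^0),\qquad w'(Q^k)\le C2^{-kp'(\beta+\eps)}w'(Q^0).$$
\end{itemize}
\end{definition}

For $\nu\ge1$, (W1) just says that $[\wh I,\wh Q]\le Ca^n$ for neighbouring cubes. Step 2 below shows that (W1) implies (W3) if $\nu\ge1/2$.

\begin{theorem}\label{thm:weights}
Let $d\le0$, $0<\nu\le\infty$, and let $w$ be a weight. The following are equivalent.
\begin{itemize}
\item[(a)] $\sup_{\mu\in\Sigma}\spk{\mu}^{-d}\|G(0,\mu)\|_{\scrL(L_p(w))}<\infty$ for each $G\in G^{d,0,\nu}_\const$.
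\item[(b)] $w\in W_{p,\nu}$.
\item[(c)] For some $N$, the operator with kernel $\Omega_{\nu,N}$ is bounded in $L_p(w)$.
\item[(d)] For each $G\in G^{d,0,\nu}_\meas$ and each Banach space $X$, all sets $\scrT_{j\gamma}(G)$ are $\scrR$-bounded in $\scrL(L_p(w;X))$.
\end{itemize}
In \textup{(d)}, each $\scrR$-bound is majorized by a continuous semi-norm of the symbol kernel.
\end{theorem}

\begin{proof}
Theorem \ref{thm:kernel} and Lemma \ref{lem:dom} show that (c) implies (d) and the last statement. Clearly (d) implies (a). Steps 1--3 prove that (a) implies (b), and Step 4 proves that (b) implies (c).

\textbf{Step 1: (W1) and (W2).}
Assume (a), with $d=0$. For bounded $f,v$ with compact support in the open half-space, $\int v\,G(0,\mu)f\,dx$ depends continuously on $g\in R^{0,\nu}_\const$. By the Banach--Steinhaus theorem there is a continuous semi-norm $\mathfrak q$ such that
$$\|G(0,\mu)\|_{\scrL(L_p(w))}\le\mathfrak q(g)\qquad\text{for all }g\text{ and }\mu.$$

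Let $U=(Q+z)\times[k,k+1)$ and $V=Q\times[k',k'+1)$ with $Q\in\scrD_1$ and $z\in\mathbb Z^{n-1}$. Consider
$$g=\chi(|\mu|)\phi(\zeta)e^{-iz\xi'}\psi(x_n-k)\psi(y_n-k').$$
Its semi-norms grow polynomially in $|z|+k+k'$, so $\mathfrak q(g)\le Cr_{UV}^{N_0}$ for some $N_0$. At $\tau=0$, $|\mu|=1$ its integral kernel majorizes $1_{U\times V}$. This proves (W2). In particular, $w$ and $w'$ are integrable over every $\wh Q$.

Let $S_a$ be the operator with kernel $\sum_{I,Q\in\scrD_a}s_N(I,Q)1_{\wh I\times\wh Q}$. We claim that the $S_a$ are uniformly bounded if $N$ is large. If $\nu\ge1$, this kernel is majorized by that of $g_{a,a}^{a,a}$, by \eqref{eq:lower}.

Let $\nu<1$. The terms with $\dist(I,Q)\le1$ are majorized by a multiple of the kernel of $\sum_Lg_{a,L}^{a,a}$. To see this, use \eqref{eq:lower} with the least $L\in\dz$ such that $L\ge\max(a,\dist(I,Q))$. For the other terms, the product rule gives $\mathfrak q(e^{-iz\xi'}g_{a,1}^{a,a})\le C\spk{z}^{N_1}$ with some $N_1$. The corresponding kernel is at least $a^{\nu-1}$ for $|x'-y'-z|\le3\sqrt n$ and $x_n,y_n\le a$. We sum these operators over $z\in\mathbb Z^{n-1}$ with coefficients $\spk{z}^{-N_1-n}$. This proves the claim for $N\ge N_1+n$.

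For $c_Q\ge0$, the function $f=\sum_Qc_Qw'(\wh Q)^{-1/p}w'1_{\wh Q}$ has norm $\|(c_Q)\|_{\ell_p}$, and
$$\|S_af\|_{L_p(w)}^p=\sum_I\Big(\sum_Qs_N(I,Q)[\wh I,\wh Q]\,c_Q\Big)^p.$$
Hence (W1) holds.

\textbf{Step 2: (W3) for $\nu\ge1/2$.}
For any $\nu>0$, the diagonal entries in (W1) give
$[\wh Q,\wh Q]\le Ca^n=2C|Q^0|\le2C[Q^0,Q^0]$. Since $Q^0\subset\wh Q$, there is a $C_1>1$ with
\begin{equation}\label{eq:top}
w(\wh Q)\le C_1w(Q^0),\qquad w'(\wh Q)\le C_1w'(Q^0).
\end{equation}
The set $\wh Q\setminus Q^0$ is the union of the boxes over the children of $Q$. Iterating, we get $w(Q^k)\le(1-1/C_1)^kw(\wh Q)$, and likewise for $w'$. Together with \eqref{eq:top}, this is (W3) when $\beta=0$.

\textbf{Step 3: (W3) for $\nu<1/2$.}
Fix $Q\in\scrD_{L_0}$ and $k\ge0$. Put $a=2^{-k}L_0$ and $A_i=2^{i\beta p}w(Q^i)$. Let $T$ be the operator of $\sum_Lg_{a,L}^{a,L}$. By \eqref{eq:lower}, the kernel of its $L$-th term is at least $a^{-\beta}L^{\beta-n}$ on $(I\times(0,a))\times\wh I$ for each $I\in\scrD_L$. Set
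$$f=\sum_{a\le L\le L_0}\ \sum_{I\in\scrD_L,\,I\subset Q}\frac{L^{n-\beta}}{w'(I^0)}\,w'1_{I^0}.$$
Each of the $k+1$ scales $L$ contributes at least $a^{-\beta}$ to $Tf$ on $Q^k$. The sets $I^0$ are disjoint, and $[I^0,I^0]\ge L^n/2$ means $L^{np}w'(I^0)^{1-p}\le2^pw(I^0)$. Therefore
\begin{equation}\label{eq:test}
\|Tf\|^p_{L_p(w)}\ge L_0^{-\beta p}(k+1)^pA_k,\qquad\|f\|^p_{L_p(w)}\le2^pL_0^{-\beta p}\sum_{i=0}^kA_i .
\end{equation}
By Lemma \ref{lem:model}, $\|T\|$ is bounded independently of $a$. With $B_k=A_0+\ldots+A_k$ we obtain
$$A_k\le C_2(k+1)^{-p}B_k,$$
where $C_2$ does not depend on $Q$ or $k$.

Choose $k_0$ with $C_2(k_0+1)^{-p}\le1/2$. For $k>k_0$ it follows that
$$B_k\le\big(1+2C_2(k+1)^{-p}\big)B_{k-1}.$$
The product of these factors converges since $p>1$, and $B_{k_0}\le CA_0$ by \eqref{eq:top}. Thus $A_k\le C(k+1)^{-p}A_0$ for all $k$, uniformly in $Q$. In particular, there is a $k_1\ge1$ such that $A_{k_1}\le A_0/2$ for every $Q$. Applying this to the subcubes of $Q$ of side $2^{-i}L_0$ and summing gives $A_{i+k_1}\le A_i/2$. Hence $A_k\le C2^{-k/k_1}A_0$, which is the first inequality in (W3). The second follows in the same way from the transpose of the operator of $\sum_Lg_{a,L}^{L,a}$, acting in $L_{p'}(w')$.

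\textbf{Step 4: (b) implies (c).}
Let $0\le f\in L_p(w)$ and $0\le v\in L_{p'}(w')$. For $Q\in\scrD_a$, H\"older's inequality on each $Q^k$ and (W3) give
\begin{equation}\label{eq:carleson}
\int_{\wh Q}\Big(\frac a{y_n}\Big)^\beta f(y)\,dy\le Cw'(\wh Q)^{1/p'}f_Q,\qquad f_Q:=\sum_{k\ge0}2^{-k\eps}\|f1_{Q^k}\|_{L_p(w)}.
\end{equation}
For fixed $k$, the sets $Q^k$ with $Q\in\bigcup_a\scrD_a$ are pairwise disjoint. So Minkowski's inequality yields $\|(f_Q)\|_{\ell_p}\le C\|f\|_{L_p(w)}$, where $Q$ runs through all scales. We define $v_I$ analogously, with $(p,w)$ replaced by $(p',w')$.

Let $N'=N+n+1$. We claim that $\Omega_{\nu,N'}\le C(K_1+K_2)$, where
\begin{align*}
K_1(x,y)&=\sum_{a\in\dz}\ \sum_{I,Q\in\scrD_a}s_N(I,Q)\Big(\frac a{x_n}\Big)^\beta\Big(\frac a{y_n}\Big)^\beta1_{\wh I}(x)1_{\wh Q}(y),\\
K_2(x,y)&=(1+x_n^{-\beta})(1+y_n^{-\beta})(1+r)^{-N'}.
\end{align*}
If $\nu<1$ and $t_+<1$, use the term of $K_1$ with $a/2\le t_+<a$, noting that $r\ge a/2+\dist(I,Q)$. If $\nu\ge1$ and $r<1$, use the term with $a/2\le r<a$, for which $\dist(I,Q)=0$. In the remaining cases $\Omega_{\nu,N'}\le t_-^{-\beta}(1+r)^{-N'}\le K_2$. This proves the claim.

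By \eqref{eq:carleson}, (W1), and H\"older's inequality in the sum over $a$,
$$\iint K_1(x,y)v(x)f(y)\,dx\,dy\le C\sum_a\sum_{I,Q\in\scrD_a}s_N(I,Q)[\wh I,\wh Q]\,v_If_Q\le C\|v\|\,\|f\|.$$
For a unit cube $V$ we have $\int_V(1+y_n^{-\beta})f\,dy\le Cw'(V)^{1/p'}\|f1_V\|$. This follows from \eqref{eq:carleson} if $V$ touches the boundary, and from H\"older's inequality otherwise. The analogous bound holds for $v$. So (W2) and Schur's test give
$$\iint K_2(x,y)v(x)f(y)\,dx\,dy\le C\sum_{U,V}r_{UV}^{-n-1}\|v1_U\|\,\|f1_V\|\le C\|v\|\,\|f\|.\qedhere$$
\end{proof}

The following corollary completes the proof of Theorem \ref{thm:B}.

\begin{corollary}\label{cor:weights}
Let $0<\nu\le\infty$.
\begin{itemize}
\item[(a)] $x_n^\delta\in W_{p,\nu}$ if and only if $|\frac{1+\delta}p-\frac12|<\min(\nu,\frac12)$.
\item[(b)] $A_p\subset W_{p,\nu}$ if and only if $\nu\ge1$.
\end{itemize}
\end{corollary}
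\begin{proof}
(a) For $w=x_n^\delta$, (W3) means $\beta<\frac{1+\delta}p<1-\beta$, which is the stated condition. If it holds, then (W2) is clear and $[\wh I,\wh Q]=Ca^n$. The matrix $(a^ns_N(I,Q))$ has bounded row and column sums, so (W1) holds as well.

(b) Let $\nu\ge1$ and $w\in A_p$. Applying $[E,E]\le C|E|$ to a cube containing $\wh I\cup\wh Q$, respectively $U\cup V$, gives (W1) and (W2). Step 2 above gives (W3).

Let $\nu<1$, choose $n-1+\nu<\lambda<n$, and put $e_1=(1,0,\ldots,0)$. The weight
$$w(x)=|x|^{-\lambda}|x-e_1|^{\lambda(p-1)}$$
belongs to $A_p$, because it has the form $w_1w_2^{1-p}$ with $w_1,w_2\in A_1$. If $0\in I$ and $e_1\in Q$, then $s_N(I,Q)[\wh I,\wh Q]\ge c\,a^{\nu-1+n-\lambda}$ for small $a$. This is unbounded as $a\to0$, so (W1) fails.
\end{proof}

Positive regularity is needed, whatever the weight.

\begin{proposition}
Let $d\le0$, $\nu\le0$, and let $w$ be a weight. Then there is a $G\in G^{d,0,\nu}_\meas$ for which $\spk{\mu}^{-d}G(0,\mu)$ is not uniformly bounded in $L_p(w)$. If $(p,\nu)\ne(2,0)$, one can take $G\in G^{d,0,\nu}_\const$.
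\end{proposition}
\begin{proof}
We may assume that $d=0$ and that the operators with constant coefficients are uniformly bounded. As in Step 1 above, their norms are then majorized by a semi-norm, and (W2) holds. Let $Q\in\scrD_1$ and $a=2^{-k}$.

If $\nu<0$, the kernel of $g_{a,1}^{a,a}$ is at least $a^{\nu-1}$ on $E\times E$, where $E=Q\times(0,a)$. So the operator has norm at least $a^{\nu-1}|E|=a^\nu$, a contradiction.

Let $\nu=0$ and $p<2$; the case $p>2$ follows by transposition. The operator of $g_{a,1}^{1,a}$ shows that $2^{k/2}[Q^0,Q^k]\le C$. As $[Q^k,Q^k]\ge2^{-k-1}$, we get $w(Q^k)^{1/p}\ge c\,2^{-k/2}$ for all $k$. For a bounded function $u$ with compact support, the $L_2$-normalized dilates $u_{2^{-i}}$ and $u_{2^{-i'}}$ have inner product $O(2^{-|i-i'|/2})$. We apply this to $u=t^\ell D^{\ell'}\psi$. Together with Lemma \ref{lem:model}, it shows that $k^{-1/2}\sum_{i<k}g_{a,1}^{2^{-i},1}$ is bounded in $R^{0,0}_\const$. By \eqref{eq:lower}, the associated operator has norm at least
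$$k^{-1/2}\Big(\sum_{i<k}2^{ip/2}w(Q^i)\Big)^{1/p}w'(Q^0)^{1/p'}\ge c\,k^{1/p-1/2},$$
again a contradiction.

For $(p,\nu)=(2,0)$ we adapt Ching's example \cite{C}. Let $\varphi\in C_c^\infty(\rz^n)$ be supported in $|\zeta-e_1|<1/4$ and equal to $1$ for $|\zeta-e_1|\le1/8$. Let $\eta\ne0$ be a Schwartz function on $\rz^{n-1}$ with $\wh\eta$ supported in the unit ball. Put $u(x)=\eta(x')\psi_a(x_n)$, which is in $L_2(w)$ by (W2). For $k\ge3$ and signs $\eps_l$ set
$$g=\chi(a|\mu|)\psi_a(x_n)\psi_a(y_n)\sum_{l=3}^k\eps_le^{-i2^lx_1}\varphi(2^{-l}\zeta),\qquad f=u\sum_{l=3}^k\eps_le^{i2^lx_1}.$$
These $g$ are bounded in $R^{0,0}_\meas$. At $\tau=0$, $|\mu|=1/a$, the operator maps $f$ to $(k-2)\|\psi\|^2_{L_2(\rz_+)}u$. Averaging over the signs, we find a choice with $\|f\|^2\le k\|u\|^2$. The integral kernel is bounded, so truncation and Fatou's lemma show that $f$ may be used as a test function. Hence the norm is at least $c\sqrt k$. Summing these $g$ over $a$ gives the required operator.
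\end{proof}

\subsection{The growth of the $\scrR$-bounds}

\begin{theorem}\label{thm:growth}
The upper bound in Theorem \ref{thm:A} holds for all $P\in G^{d,0,\nu}$. If $p\ne2$ or $\nu>0$, it holds for all $P\in G^{d,0,\nu}_\meas$. The lower bound in Theorem \ref{thm:A} is attained by some $G\in G^{d,0,\nu}_\const$.
\end{theorem}
\begin{proof}
\textbf{Step 1: Reductions.}
The case $\nu>s_p$ follows from Theorem \ref{thm:weights} and Corollary \ref{cor:weights} with $\delta=0$.

Let $p=2$ and $\nu\le0$. Regard the symbol kernels of the members of $\scrT_{j\gamma}(P)$ as symbols on $\rz^{n-1}$ with values in the Hilbert--Schmidt operators on $L_2(\rz_+)$. By \eqref{eq:class} and $\varrho\ge\spk{\mu}^{-1}$, their semi-norms in $S^0_{1,0}$ are $O(\spk{\mu}^{-\nu})$. The $L_2$-boundedness theorem for Hilbert space valued symbols of order zero \cite[Section 18.1]{Ho} gives the claim.

There remains the case $p\ne2$, $\nu\le s_p$. If $\nu\le0$, choose $0<\nu'<s_p$. Multiplication by $\spk{\mu}^{\nu-\nu'}$ turns a $\nu$-kernel into a $\nu'$-kernel, and $\Lambda^{\nu'-\nu}\Lambda^{s_p-\nu'}=\Lambda^{s_p-\nu}$. By the contraction principle we may thus assume $0<\nu\le s_p$.

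With $\theta$ as in the proof of Lemma \ref{lem:fourier}, split each $\nu$-kernel as
$$g=\theta(\sigma/\spk{\mu})g+\big(1-\theta(\sigma/\spk{\mu})\big)g.$$
The $\xi'$-derivatives of order $|\alpha|$ of the cut-off are $O(\kappa^{-|\alpha|})$, so both terms are $\nu$-kernels. The second is supported where $\varrho\ge1/\sqrt2$. It is therefore a $1$-kernel, uniformly in the parameters, and these terms form an $\scrR$-bounded set. The first term satisfies \eqref{eq:refined} with some $a\in\dz$, $a\ge1/\Lambda$. We shall use only this estimate. It is symmetric in $x$ and $y$, so by duality we may assume $p>2$.

\textbf{Step 2: The upper bound.}
By \eqref{eq:refined}, each remaining operator satisfies $|Tf(x)|\le Cu_a(x_n)(T_a|f|)(x')$, where
$$u_a(t)=\frac{a^{s_p}}{(t+a)^{1/2}},\qquad
T_af(x')=a^{\nu-s_p}\int_{\rz^n_+}\frac{(a+y_n+|x'-y'|)^{1-n-\nu}}{(y_n+a)^{1/2}(1+y_n)}f(y)\,dy.$$
We use Young's inequality in $y'$ and H\"older's inequality in $y_n$. Since $\frac12+s_p=\frac1{p'}$, this gives
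$$\|T_a\|_{\scrL(L_p(\rz^n_+),L_p(\rz^{n-1}))}\le Ca^{\nu-s_p}\big\|(t+a)^{-1/2-\nu}(1+t)^{-1}\big\|_{L_{p'}(\rz_+)}\le C\omega(\Lambda).$$
Next, $u_a(t)=t^{-1/p}\vartheta(t/a)$ with $\vartheta(s)=s^{1/p}(1+s)^{-1/2}$. As $p>2$, we have $\sum_{a\in\dz}\vartheta(t/a)\le C$ and $\int_0^\infty\vartheta(s)\,ds/s<\infty$. H\"older's inequality then yields, for $c_a\ge0$,
$$\Big\|\sum_ac_au_a\Big\|_{L_p(\rz_+)}^p\le C\sum_ac_a^p\int_0^\infty\vartheta(t/a)\frac{dt}t=C\sum_ac_a^p.$$
Take finitely many of our operators $G_k$, with associated numbers $a_k$, and functions $f_k$. Put $F_a=(\sum_{a_k=a}|f_k|^2)^{1/2}$. Minkowski's inequality gives $(\sum_k|G_kf_k|^2)^{1/2}\le C\sum_au_aT_aF_a$. Hence
$$\Big\|\Big(\sum_k|G_kf_k|^2\Big)^{1/2}\Big\|_{L_p}^p\le C\omega(\Lambda)^p\sum_a\|F_a\|_{L_p}^p\le C\omega(\Lambda)^p\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{L_p}^p,$$
where the last inequality uses $p\ge2$. This is \eqref{eq:square}.

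\textbf{Step 3: The lower bound.}
Let $d=0$ and $p\ge2$; for $p<2$ interchange $x_n$ and $y_n$. Let $Q\in\scrD_1$ and $|\mu|=1/a=2^k$.

If $\omega\equiv1$, take $g=\sum_ag_{a,a}^{a,a}$. By \eqref{eq:lower} the norm is at least $1$.

If $\nu<s_p$, take $g=\sum_ag_{a,1}^{a,1}$. The integral kernel is at least $a^{\nu-1/2}$ on $(Q\times(0,a))\times\wh Q$. So the norm is at least $a^{\nu-1/2+1/p}=|\mu|^{s_p-\nu}$.

If $\nu=s_p>0$, take $g=\sum_a\sum_Lg_{a,L}^{a,L}$ and use \eqref{eq:test} with $w=1$ and $L_0=1$. Here $\beta=1/p$, so that $A_i=1/2$ for all $i$. The norm is therefore at least $\frac12(k+1)^{1-1/p}$, and $1-\frac1p=\frac12+s_p$.
\end{proof}

\subsection{The full class}

Let $h$ satisfy \eqref{eq:psido} with $d\le0$. For fixed $j$ and $\gamma$, the symbols $\spk{\tau}^j\spk{\tau,\mu}^{|\gamma|-d}D^j_\tau D^\gamma_\mu h$ form a bounded subset of $S^0_{1,0}$. By Theorem \ref{thm:known}(a), the set $\scrT_{j\gamma}(\op(h)_+)$ is $\scrR$-bounded in $L_p(w)$ for each $w\in A_p$. Together with Theorem \ref{thm:growth} this proves Theorem \ref{thm:A}.

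Let $S^d_{\scrR,*}(E)$ be the space of smooth maps $P:\rz\times\Sigma\to\scrL(E)$ for which all sets $\scrT_{j\gamma}(P)$ are $\scrR$-bounded, with these $\scrR$-bounds as semi-norms. It is contained in the target space of \cite[Theorem 4.4]{DS} for finite regularity, which has $\spk{\mu}^{|\gamma|}$ in place of $\spk{\tau,\mu}^{|\gamma|}$. All our upper bounds involve only finitely many semi-norms of the symbols. Applied to the remainder in Taylor's formula, they also give smoothness in the operator norm. We arrive at the following result.

\begin{theorem}\label{thm:main}
Let $d\le0$ and $1<p<\infty$.
\begin{itemize}
\item[(a)] For $\nu\in\rz$ we have $B^{d,0,\nu}\hookrightarrow S^d_{\scrR,*}(L_p(\rz^n_+))$ if and only if $\nu>|\frac12-\frac1p|$ or $(p,\nu)=(2,0)$.
\item[(b)] For $0<\nu\le\infty$ and $w\in A_p$ we have $B^{d,0,\nu}\hookrightarrow S^d_{\scrR,*}(L_p(w))$ if and only if $w\in W_{p,\nu}$.
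\end{itemize}
Whenever the embedding fails, there is a $G\in G^{d,0,\nu}_\const$ for which $\spk{\mu}^{-d}G(0,\mu)$ is not even uniformly bounded.
\end{theorem}

If $P$ is strongly parameter-dependent of order $d$, then $D^j_\tau P\in B^{d-j,0,\infty}$, so $\spk{\tau}^j$ may be replaced by $\spk{\tau,\mu}^j$. Hence the first half of \cite[Theorem 4.4]{DS} holds for uniformly estimated symbols and for every $w\in A_p$.

\section{Maximal regularity in weighted spaces on a wave-guide}\label{sec:appl}

Let $M$ be a smooth compact $n$-dimensional Riemannian manifold with boundary, and let $Z=\rz\times M$. We write $L_{p,\delta}$ for the $L_p$-spaces on $M$ and $Z$ with weight $\dist(\cdot,\partial M)^\delta$, and $W^m_{p,\delta}$ for the corresponding Sobolev spaces.

Let $B^{d,0,\nu}(M;\rz\times\Sigma)$ consist of the finite sums of operators $\varphi_1P\varphi_2$. Here $\varphi_1,\varphi_2$ are smooth functions with compact support in a common, not necessarily connected, coordinate patch, and $P\in B^{d,0,\nu}$ in these coordinates. For $\nu\ge1/2$ this includes the class of \cite[Section 5.1]{DS}, whose smoothing remainders locally have symbols satisfying \eqref{eq:psido}. We denote by $\op_\tau P(\mu)$ the Fourier multiplier on $\rz$ with symbol $P(\cdot,\mu)$.

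\begin{theorem}\label{thm:maxreg}
Let $m\in\mathbb N$, $\nu>0$, and let $\Sigma$ contain the sector $|\arg\mu|\le\frac\pi{2m}$. Let $\mathbf A$ be a closed, densely defined operator in $L_2(Z)$ such that
$$(\mu^m+\mathbf A)^{-1}=\op_\tau P(\mu)\quad\text{for all large }\mu\in\Sigma,\qquad P\in B^{-m,0,\nu}(M;\rz\times\Sigma).$$
Suppose that $|\frac{1+\delta}p-\frac12|<\min(\nu,\frac12)$. Then the resolvent of $\mathbf A$, for real part of the spectral parameter large, extends to the resolvent of a closed, densely defined operator $\mathbf A_{p,\delta}$ in $L_{p,\delta}(Z)$. Its domain is contained in $W^m_{p,\delta}(Z)$, and it has maximal $L_q$-regularity on finite intervals for every $1<q<\infty$.
\end{theorem}
\begin{proof}
We have $x_n^\delta\in A_p\cap W_{p,\nu}$ by Corollary \ref{cor:weights}. So Theorem \ref{thm:main} shows that the operators $\mu^m\tau^jD^j_\tau P(\tau,\mu)$, $j=0,1$, are $\scrR$-bounded in $L_{p,\delta}(M)$. Put $R(\lambda)=\op_\tau P(\lambda^{1/m})$ for $\mathrm{Re}\,\lambda\ge\lambda_0$, with $\lambda_0$ large. By Theorem \ref{thm:known}(b), the operators $\lambda R(\lambda)$ are $\scrR$-bounded in $L_{p,\delta}(Z)$.

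The resolvent identity holds on the dense subspace $L_2\cap L_{p,\delta}$, and hence on $L_{p,\delta}(Z)$. In particular, all $R(\lambda)$ have the same null space and the same range. By the case $p=2$, $\delta=0$ of the bound above and the density of the domain of $\mathbf A$, we have $\lambda R(\lambda)\to1$ strongly in $L_2(Z)$ as $\lambda\to+\infty$. Being uniformly bounded, $\lambda R(\lambda)$ then tends to $1$ weakly in $L_{p,\delta}(Z)$. So $R(\lambda)$ is injective with dense range, and $R(\lambda)=(\lambda+\mathbf A_{p,\delta})^{-1}$ for a closed, densely defined operator $\mathbf A_{p,\delta}$. Theorem \ref{thm:known}(c) gives maximal regularity.

Finally, \eqref{eq:class} and \eqref{eq:psido} show that multiplication by $\tau$ and composition from the left with $D_{x_k}$ map $B^{d,0,\nu}$ to $B^{d+1,0,\nu}$. Thus, in local coordinates, $\tau^jD_x^\alpha P\in B^{0,0,\nu}$ for $j+|\alpha|\le m$. The first part of the proof then shows that $R(\lambda)$ maps into $W^m_{p,\delta}(Z)$.
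\end{proof}

For the parameter-elliptic second order problems with a non-local Green term and Dirichlet or Neumann conditions treated in \cite[Corollary 5.3]{DS}, Grubb's parametrix construction provides the hypothesis with $m=2$ and $\nu\ge1/2$; see \cite[Theorem 5.2]{DS}. Theorem \ref{thm:maxreg} therefore extends that result from $\delta=0$ to the whole Muckenhoupt range $-1<\delta<p-1$.

\end{document}
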